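\documentclass[11pt, reqno, oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{esint}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[]{An elementary proof of removability\\ under a capacitary density condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lahti's theorem that, in a complete doubling metric measure space with a
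$(1,1)$-Poincar\'e inequality, sets of small lower capacitary density are removable for
Newton--Sobolev functions and for the Poincar\'e inequality. The proof works with finite chains of balls
and does not rely on fine potential theory or on a Federer-type characterization.
\end{abstract}

\maketitle

\section{Introduction}

A set $A$ of measure zero is removable for a Sobolev class if every function of that class on the
complement of $A$ agrees almost everywhere with a function of that class on the whole space.
Koskela \cite{Kos} related this property in $\R^n$ to the validity of a Poincar\'e inequality on the
complement of $A$, and Bj\"orn--Bj\"orn--Lahti \cite{BBL} studied the same relation in metric spaces.
Koskela--Shanmugalingam--Tuominen \cite{KST} showed, for $p>1$ and under suitable assumptions on the space,
that sufficiently porous compact sets can be removed without destroying a $(1,p)$-Poincar\'e inequality.

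Lahti \cite[Theorem 1.1]{L} proved the following theorem, in which a condition on capacities takes the
place of porosity. The terminology is explained in Section \ref{sec:notation}.

\begin{theorem}\label{thm:main}
Let $(X,d,\mu)$ be a complete metric space with a doubling measure and a $(1,1)$-Poincar\'e inequality.
There is $c_*>0$, depending only on the doubling and Poincar\'e constants, with the following property.
If $A\subset X$ is any set with
\begin{equation}\label{eq:hyp}
\liminf_{r\to 0}\frac{\rcapa_1(A\cap B(x,r),B(x,2r))}{\rcapa_1(B(x,r),B(x,2r))}<c_*
\quad\textrm{for $1$-q.e. }x\in X,
\end{equation}
then $\mu(A)=0$, the space $X\setminus A$ supports a $(1,1)$-Poincar\'e inequality, and $A$ is removable for
$N^{1,p}(X)$ for every $1\le p<\infty$.
\end{theorem}

The proof in \cite{L}, which is the only one we know of, rests on the characterization of sets of finite
perimeter by the strong boundary \cite{L-newFed}. That characterization is deduced from Federer's
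characterization in metric spaces \cite{L-Fedchar}, which is proved by fine potential theory.
The fine topology is used once more in \cite{L} to treat sets $A$ that are not closed.

Here we prove Theorem \ref{thm:main} from textbook facts and the equality of the null sets of the
$1$-capacity and of the codimension one Hausdorff measure. There are two steps.
Proposition \ref{prop:iso} is a relative isoperimetric inequality with the Hausdorff content of the strong
boundary on the right-hand side. Proposition \ref{prop:levels} uses \eqref{eq:hyp} to bound this
content for the level sets of a function that has an upper gradient only in $X\setminus A$.
Integrating over the levels gives the Poincar\'e inequality.

The use of the strong boundary comes from \cite{L}, and the plan of the first step comes from
\cite{L-newFed}: delete a neighborhood of the strong boundary so that the remainder is well connected,
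and then find a strong boundary point in the remainder. The simplification is that this plan can be
carried out at one positive scale, where the remainder is just an almost minimizer of an explicit
functional and needs no regularity. Section \ref{sec:discussion} gives a closer comparison.

\section{Notation and definitions}\label{sec:notation}

In this section we fix the setting and list the results that we quote.

\subsection{Measure theory and Newton--Sobolev functions}
Let $(X,d)$ be a complete metric space with at least two points. Balls are open, and
$tB:=B(x,tr)$ when $B=B(x,r)$. Let $\mu$ be a Borel regular outer measure with
$0<\mu(2B)\le C_d\mu(B)<\infty$ for all balls $B$. Then closed bounded sets are compact.
We use freely the $5$-covering lemma, Lebesgue's differentiation theorem, and the covers with bounded
overlap and Lipschitz partitions of unity associated with maximal separated sets; see \cite{HKST}.

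Curves are compact, rectifiable and parametrized by arc length. A Borel function $g\colon X\to[0,\infty]$
is an \emph{upper gradient} of $u$ in $H\subset X$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every
nonconstant curve $\gamma$ in $H$ with end points $x,y$. The left-hand side is read as $\infty$ if $u(x)$ or
$u(y)$ is infinite. For measurable $H$, the space $N^{1,p}(H)$ consists of the everywhere defined functions
$u\in L^p(H)$ that have an upper gradient in $H$ belonging to $L^p(H)$. Using $p$-weak upper gradients
instead changes neither this space nor the capacities below \cite[Lemma 1.46]{BB}.
By \cite[Proposition 2.3]{BB}, if $g_i$ is an upper gradient of $u_i$ in $X$ and both $(u_i)$ and $(g_i)$
converge in $L^p(X)$, then the limit of $(u_i)$ has a representative in $N^{1,p}(X)$.

Write $u_B:=\fint_Bu\,d\mu$. The \emph{$(1,1)$-Poincar\'e inequality} says that there are
$C_P,\lambda\ge1$ with
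\begin{equation}\label{eq:PI}
\fint_B|u-u_B|\,d\mu\le C_Pr\fint_{\lambda B}g\,d\mu
\end{equation}
for all balls $B=B(x,r)$, all $u\in L^1(X)$, and all upper gradients $g$ of $u$ in $X$.
Let $\mu(A)=0$. The space $X\setminus A$ \emph{supports a $(1,1)$-Poincar\'e inequality} if \eqref{eq:PI}
holds, with possibly different constants, for $x\in X\setminus A$ and all upper gradients of $u$ in
$X\setminus A$. The set $A$ is \emph{removable for $N^{1,p}(X)$} if each $u\in N^{1,p}(X\setminus A)$ agrees
a.e. with a function in $N^{1,p}(X)$.

For a measurable set $E$ and a ball $B$, let
\[
m(E,B):=\min\{\mu(B\cap E),\,\mu(B\setminus E)\}.
\]
For $0<\beta\le1/2$, the \emph{strong boundary} of $E$ is
\[
\Sigma_\beta E:=\Big\{x\in X\colon \liminf_{r\to0}\frac{m(E,B(x,r))}{\mu(B(x,r))}\ge\beta\Big\}.
\]
The codimension one Hausdorff content and measure are
\[
\mathcal H_R(S):=\inf\Big\{\sum_j\frac{\mu(B(x_j,r_j))}{r_j}\colon S\subset\bigcup_jB(x_j,r_j),\ r_j\le R\Big\},
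\qquad \mathcal H(S):=\sup_{R>0}\mathcal H_R(S).
\]

\subsection{Capacities}
The capacity $\capa_1(S)$ is the infimum of $\int_X(|\eta|+h)\,d\mu$ over all $\eta\in N^{1,1}(X)$ with
$\eta\ge1$ in $S$ and all upper gradients $h$ of $\eta$. For $S\subset 2B$, the variational capacity
$\rcapa_1(S,2B)$ is the infimum of $\int_Xh\,d\mu$ over those pairs for which also $\eta=0$ outside $2B$.
We can always take $0\le\eta\le1$. The abbreviation $1$-q.e. means outside a set $N$ with $\capa_1(N)=0$.
By \cite[Theorems 4.3 and 5.1]{HaKi},
\begin{equation}\label{eq:null}
\capa_1(N)=0\quad\Longrightarrow\quad\mathcal H(N)=0,
\end{equation}
and then also $\mu(N)\le\mathcal H_1(N)=0$.
Finally, if $0<r<\frac14\diam X$ and $\eta\in N^{1,1}(X)$ vanishes outside $B(x,r)$, then
\begin{equation}\label{eq:sobolev}
\int_X|\eta|\,d\mu\le C_Sr\int_Xh\,d\mu
\end{equation}
for every upper gradient $h$ of $\eta$, where $C_S=C_S(C_d,C_P,\lambda)\ge1$; see \cite[Theorem 5.51]{BB}.

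\medskip
\emph{From now on $X$ is complete, $\mu$ is doubling, and \eqref{eq:PI} holds.
The letter $C$ stands for constants that depend only on $C_d$, $C_P$ and $\lambda$.}

\section{Preliminary results}

We begin with two standard remarks on upper gradients.

\begin{lemma}\label{lem:ug}
\textup{(a)} Let $g$ be an upper gradient of $v\colon X\to[0,1]$ in $H$, and let $S$ be a Borel set
containing $\{0<v<1\}$. Then $(\chi_S+\eps)g$ is an upper gradient of $v$ in $H$ for every $\eps>0$, and
also for $\eps=0$ if $g$ is bounded.

\textup{(b)} Let $B=B(x,r)$, and let $w$ be a bounded measurable function with upper gradient $g$ in
$2\lambda B$. Then for every measurable set $E$,
\[
m(E,B)\le C_Pr\int_{\lambda B}g\,d\mu+\int_B|w-\chi_E|\,d\mu.
\]
\end{lemma}

\begin{proof}
(a) We need only consider curves $\gamma$ in $H$ with $\int_\gamma g\,ds<\infty$. Then $v\circ\gamma$ is
continuous. If its end values differ, some subcurve has the same end values and takes only values
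strictly between them at interior times. This subcurve lies in $S$ apart from its end points, and we
apply the upper gradient inequality to it.

(b) Redefine $w=0$ outside $2\lambda B$ and $g=\infty$ outside $\lambda B$. Then $g$ is an upper gradient of
$w$ in $X$. Now use $m(E,B)\le\int_B|\chi_E-w_B|\,d\mu$, the triangle inequality, and \eqref{eq:PI}.
\end{proof}

For $\tau>0$ and an arbitrary set $S\subset X$, define the open sets
\[
S^\tau:=\bigcup_{y\in S}B(y,\tau)\qquad\textrm{and}\qquad
\partial_\tau S:=S^\tau\cap(X\setminus S)^\tau.
\]
Thus $x\in\partial_\tau S$ exactly when $B(x,\tau)$ meets both $S$ and $X\setminus S$.
The quantity $\mu(\partial_\tau S)/\tau$ will serve as a perimeter. It obeys the following isoperimetric
inequalities.

\begin{lemma}\label{lem:iso}
Let $S\subset X$ and $\tau>0$.

\textup{(a)} If $B$ is a ball of radius $s\ge\tau$, then
$m(S^\tau,B)\le 2C_P\frac s\tau\,\mu(\lambda B\cap\partial_\tau S)$.

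\textup{(b)} There is $a=a(C_d,C_P,\lambda)\in(0,1)$ such that if $S^\tau\subset B(x,s)$ and
$\mu(S^\tau)\le a\mu(B(x,s))$, then
\[
\mu(S^\tau)\le\frac1{12C_d}\,\frac s\tau\,\mu(\partial_\tau S).
\]
\end{lemma}

\begin{proof}
We can assume $S\ne\emptyset$.

(a) The $1/\tau$-Lipschitz function $w:=(1-\dist(\cdot,S)/\tau)_+$ equals $\chi_{S^\tau}$ outside
$\partial_\tau S$. By Lemma \ref{lem:ug}(a) it has the upper gradient $\chi_{\partial_\tau S}/\tau$.
Lemma \ref{lem:ug}(b) gives $m(S^\tau,B)\le(C_Ps/\tau+1)\mu(\lambda B\cap\partial_\tau S)$.

(b) Given $0<\theta<1$, cover $B(x,s)$ by balls $B_i$ of radius $\theta s$, centered at the points of a
maximal $\theta s$-separated subset of $B(x,s)$. The balls $\lambda B_i$ have overlap at most
$L=L(C_d,\lambda)$. Take $\theta:=1/(24C_dC_PL)$. By doubling, we can choose $a$ so that
$\mu(B(y,\theta s))\ge2a\mu(B(x,s))$ for all $y\in B(x,s)$.
Then $S^\tau$ contains no ball of radius $\theta s$, so $\tau<\theta s$. Also
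$m(S^\tau,B_i)=\mu(S^\tau\cap B_i)$ for every $i$. Summing (a) over the balls $B_i$ gives
$\mu(S^\tau)\le2C_PL\theta\frac s\tau\mu(\partial_\tau S)$, as required.
\end{proof}

A \emph{chain} in a set $Y$ is a finite sequence of points of $Y$ such that the balls of radius $\tau$
around any two consecutive points intersect. We use the same symbol for a chain and its set of points.
For $y\in Y$, let $V_n(y)$ be the set of last points of the chains in $Y$ that start at $y$ and have at most
$n$ terms. Put $W_n(y):=V_n(y)^\tau$, so that
\[
B(y,\tau)=W_1(y)\subset W_n(y)\subset B(y,2n\tau).
\]
The next lemma shrinks the complement of a given set $Z$ until chains spread out from every point.

\begin{lemma}\label{lem:Y}
Let $0<\tau\le r$, let $Z,\Om\subset X$ be bounded, and define
\[
J(S):=\frac r\tau\,\mu(\partial_\tau S)+\mu(X\setminus S^\tau),\qquad S\subset X.
\]
There is a set $Y\subset X\setminus Z$ such that $J(Y)\le J(X\setminus Z)$ and
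\begin{equation}\label{eq:growth}
\mu(W_n(y))\ge a\mu(B(y,n\tau))
\end{equation}
for all $y\in Y\cap\Om$ and all $n\in\{1,2,4,\ldots\}$ with $n\tau\le r$.
\end{lemma}

\begin{proof}
By doubling, there is $\omega>0$ with $\mu(B(y,\tau))\ge\omega$ for all $y\in\Om$.
Choose $Y\subset X\setminus Z$ so that $J(Y)\le J(X\setminus Z)<\infty$ and $J(Y)\le J(S)+\omega$ for all
$S\subset X\setminus Z$. Fix $y\in Y\cap\Om$ and write $V_k=V_k(y)$ and $W_k=W_k(y)$.

Let $k\ge2$ and $I:=W_k\cap(Y\setminus V_k)^\tau$. If $x\in W_{k-1}$, then all points of $Y\cap B(x,\tau)$
belong to $V_k$. Hence $I\subset W_k\setminus W_{k-1}$.
Outside $I$, the sets $\partial_\tau V_k$ and $\partial_\tau(Y\setminus V_k)$ are disjoint and contained in
$\partial_\tau Y$, so
\[
\mu(\partial_\tau V_k)+\mu(\partial_\tau(Y\setminus V_k))\le\mu(\partial_\tau Y)+2\mu(I).
\]
Since also $(Y\setminus V_k)^\tau\supset Y^\tau\setminus W_k$, we get
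\[
J(Y)-\omega\le J(Y\setminus V_k)\le J(Y)+\frac r\tau\big(2\mu(I)-\mu(\partial_\tau V_k)\big)+\mu(W_k).
\]
As $\omega\le\mu(W_k)$, this yields
\begin{equation}\label{eq:comparison}
\mu(\partial_\tau V_k)\le2\mu(W_k\setminus W_{k-1})+\frac{2\tau}r\mu(W_k).
\end{equation}

Inequality \eqref{eq:growth} is clear for $n=1$. Suppose that it holds for $n$ but fails for $2n$, where
$2n\tau\le r$. Pick $k\in\{n+1,\ldots,2n\}$ with $\mu(W_k\setminus W_{k-1})\le\mu(W_{2n})/n$.
Then $\mu(\partial_\tau V_k)\le3\mu(W_{2n})/n$ by \eqref{eq:comparison}.
We have $W_k\subset B(y,4n\tau)$ and $\mu(W_k)\le\mu(W_{2n})<a\mu(B(y,2n\tau))$, so Lemma \ref{lem:iso}(b)
applies to $V_k$ with $s=4n\tau$. It gives
\[
\mu(W_n)\le\mu(W_k)\le\frac{4n}{12C_d}\cdot\frac3n\,\mu(W_{2n})
<\frac a{C_d}\mu(B(y,2n\tau))\le a\mu(B(y,n\tau)),
\]
a contradiction.
\end{proof}

Let $b:=a/(4C_d^5)$. For a measurable set $E$ and $s>0$, define
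\begin{gather*}
T_s(E):=\{x\in E\colon \mu(E\cap B(x,\sigma))\ge b\mu(B(x,\sigma))\textrm{ for all }0<\sigma\le s\},\\
N_s:=X\setminus\big(T_s(E)\cup T_s(X\setminus E)\big).
\end{gather*}
These sets are measurable, since it suffices to test rational $\sigma$. As $s$ decreases, $T_s(E)$ grows
and $N_s$ shrinks. The following covering argument also appears in \cite[Section 3]{L-newFed}.

\begin{lemma}\label{lem:typical}
We have $\mu(N_s\cap B(y,2s))\le\frac a2\mu(B(y,s))$ for all $y\in X$ and $s>0$. Moreover,
$\mu(N_s\cap B)\to0$ as $s\to0$ for every ball $B$.
\end{lemma}

\begin{proof}
Each $x\in E\cap N_s\cap B(y,2s)$ is the center of a ball $D$ of radius at most $s$ with
$\mu(E\cap D)<b\mu(D)$. By the $5$-covering lemma, countably many of these balls $D_j$ cover
$E\cap N_s\cap B(y,2s)$, with the balls $\frac15D_j\subset B(y,4s)$ disjoint. Thus
\[
\mu(E\cap N_s\cap B(y,2s))\le b\sum_j\mu(D_j)\le bC_d^3\mu(B(y,4s))\le\frac a4\mu(B(y,s)).
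\]
The same holds for $X\setminus E$, which proves the first claim. The second holds because
$\mu(\bigcap_{s>0}N_s)=0$ by Lebesgue's differentiation theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

In this section we prove the two propositions described in the introduction and then combine them.
With $a$ and $b$ as above, set
\[
\beta:=\frac b{C_d^5},\qquad
\kappa:=\frac{\beta}{4C_d^{\lceil\log_2(2\lambda)\rceil}},\qquad
c_*:=\frac\kappa{3C_dC_PC_S}.
\]

\begin{proposition}\label{prop:iso}
For every measurable set $E\subset X$ and every ball $B=B(x_0,r)$,
\[
m(E,B)\le6C_PC_d^2\,r\,\mathcal H_r(\Sigma_\beta E\cap3\lambda B).
\]
\end{proposition}

\begin{proof}
Cover $\Sigma_\beta E\cap3\lambda B$ by balls $D_j=B(x_j,r_j)$, $j=1,2,\ldots$, with $r_j\le r$.
Fix $0<\delta\le r/16$, and let
\[
s_k:=2^{-k}\delta\quad(k\ge0),\qquad
\Om:=\{p\in X\colon d(p,x_0)\le2\lambda r+8\delta\}\subset3\lambda B.
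\]

\emph{Step 1: the choice of $\tau$ and $Y$.}
Let $K_k$ be the compact set of points of $\Om$ at distance at most $8s_k$ from both $T_{s_k}(E)$ and
$T_{s_k}(X\setminus E)$. If $p\in K_k$ and $10s_k\le\sigma\le20s_k$, there is $x\in T_{s_k}(E)$ with
$B(x,s_k)\subset B(p,\sigma)\subset B(x,32s_k)$, and so
\[
\mu(E\cap B(p,\sigma))\ge b\mu(B(x,s_k))\ge\beta\mu(B(p,\sigma)).
\]
The same holds for $X\setminus E$. Hence $\bigcap_kK_k\subset\Sigma_\beta E\cap3\lambda B$, and by compactness
there are $l$ and $M$ with
\begin{equation}\label{eq:compact}
K_0\cap\dots\cap K_l\subset D_1\cup\dots\cup D_M.
\end{equation}
Increasing $l$, we can assume that $\tau:=s_l\le r_j$ for all $j\le M$.

The set $\partial_\tau B(x_j,t)$ lies in the shell $\{|d(\cdot,x_j)-t|<\tau\}$. By Fubini's theorem, the mean
of the measures of these shells over $t\in[r_j,2r_j]$ is at most $2\tau\mu(3D_j)/r_j$. So for $j\le M$ we can
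choose $t_j\in[r_j,2r_j]$ with $\mu(\partial_\tau B(x_j,t_j))\le2\tau\mu(3D_j)/r_j$.
Let $Z:=\bigcup_{j\le M}B(x_j,t_j)$, and let $Y\subset X\setminus Z$ be given by Lemma \ref{lem:Y}.
Since $\partial_\tau Z\subset\bigcup_{j\le M}\partial_\tau B(x_j,t_j)$, we have
\begin{equation}\label{eq:JY}
J(Y)\le J(X\setminus Z)\le\frac r\tau\mu(\partial_\tau Z)+\mu(Z)\le3C_d^2\,r\sum_j\frac{\mu(D_j)}{r_j}.
\end{equation}

\emph{Step 2: shortening a chain.}
Call a chain $\Gamma$ in $Y$ \emph{$k$-mixed} if $\Gamma^\tau$ meets both $T_{s_k}(E)$ and
$T_{s_k}(X\setminus E)$. Such a chain is also $(k+1)$-mixed.
We claim that if $0\le k\le l$ and $\Gamma\subset\Om$ is $k$-mixed, then there is a $k$-mixed chain $\Gamma'$
with
\[
\Gamma'\cap\Gamma\ne\emptyset\qquad\textrm{and}\qquad\diam\big((\Gamma')^\tau\big)\le4s_k.
\]

Let $n:=s_k/\tau=2^{l-k}$. Call $y\in\Gamma$ black if $W_n(y)$ meets $T_{s_k}(E)$, and white if $W_n(y)$ meets
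$T_{s_k}(X\setminus E)$. The set $W_n(y)\subset B(y,2s_k)$ has measure at least $a\mu(B(y,s_k))$ by
\eqref{eq:growth}, so by Lemma \ref{lem:typical} it is not contained in $N_{s_k}$. Thus every point of
$\Gamma$ has at least one color. Both colors occur, because $\Gamma$ is $k$-mixed. Hence there are a black
point $y$ and a white point $y'$ that are equal or consecutive in $\Gamma$.
Joining the chains from $y$ and $y'$ that witness their colors, we get a $k$-mixed chain $\Gamma'$ through
$y$ with at most $2n$ terms. This proves the claim, as $4n\tau=4s_k$.

\emph{Step 3: no chain in $Y\cap2\lambda B$ is $0$-mixed.}
Suppose that $\Gamma$ is such a chain. Apply Step 2 with $k=0,1,\ldots,l$ in turn, starting from $\Gamma$.
We obtain $k$-mixed chains $\Gamma_k$ with $\diam(\Gamma_k^\tau)\le4s_k$, each of which meets the preceding one.
The repetition is legitimate, since all points of $\Gamma_k$ are within distance
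$4(s_0+\dots+s_k)<8\delta$ of $\Gamma$ and hence lie in $\Om$.
Take $p\in\Gamma_l$. For each $k\le l$, all points of $\Gamma_k^\tau$ are within distance
$4(s_k+\dots+s_l)<8s_k$ of $p$, so $p\in K_k$. By \eqref{eq:compact} we get $p\in Z$, whereas $p\in Y$.
This is a contradiction.

\emph{Step 4: conclusion.}
Let $F$ be the set of last points of the chains $\Gamma$ in $Y\cap2\lambda B$ for which $\Gamma^\tau$ meets
$T_\delta(E)$. Then
\begin{equation}\label{eq:F}
\lambda B\cap\partial_\tau F\subset\partial_\tau Y\qquad\textrm{and}\qquad
B\cap(E\mathbin{\triangle}F^\tau)\subset(X\setminus Y^\tau)\cup N_\delta.
\end{equation}
For the first inclusion, let $x\in\lambda B$, and suppose that $B(x,\tau)\subset2\lambda B$ contains points
$y\in F$ and $y'\notin F$. Then $y'\notin Y$, since otherwise $y'$ could be appended to a chain ending at $y$.
So $x\in\partial_\tau Y$.
For the second, let $x\in B\cap Y^\tau\setminus N_\delta$. If $x\in E$, then $x\in T_\delta(E)$, so any
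$y\in Y\cap B(x,\tau)$ belongs to $F$, and $x\in F^\tau$. If $x\notin E$, then $x\in T_\delta(X\setminus E)$,
and $x\notin F^\tau$ by Step 3.

Now \eqref{eq:F} and Lemma \ref{lem:iso}(a) give
\[
m(E,B)\le m(F^\tau,B)+\mu(X\setminus Y^\tau)+\mu(N_\delta\cap B)\le2C_PJ(Y)+\mu(N_\delta\cap B).
\]
Insert \eqref{eq:JY}, let $\delta\to0$ using Lemma \ref{lem:typical}, and take the infimum over the covers.
\end{proof}

We now bring in the set $A$.

\begin{proposition}\label{prop:levels}
Suppose that $A$ satisfies \eqref{eq:hyp}. Then $\mu(A)=0$. Moreover, let $u\in L^1_{\loc}(X)$ have an upper
gradient $g$ in $X\setminus A$, let $U$ be an open set with $g\in L^1(U)$, and put
\[
G(t):=\int_{U\cap\{u\le t\}}g\,d\mu,\qquad t\in\R.
\]
Then $\mathcal H(\Sigma_\beta\{u>t\}\cap U)\le CG'(t)$ at every point $t$ where $G$ is differentiable.
\end{proposition}

\begin{proof}
Call a ball $D=B(x,s)$ \emph{good} if there is a measurable function $\eta\colon X\to[0,1]$, with an upper
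gradient $h$ in $X$, such that
\begin{equation}\label{eq:good}
\eta=1\textrm{ in }A\cap D\qquad\textrm{and}\qquad\int_X\eta\,d\mu+C_Ps\int_Xh\,d\mu\le\kappa\mu(D).
\end{equation}
The test function $(1-\dist(\cdot,D)/s)_+$ shows that $\rcapa_1(D,2D)\le C_d\mu(D)/s$.
So if the ratio in \eqref{eq:hyp} is less than $c_*$ at a radius $s<\frac18\diam X$, then some test function
for $\rcapa_1(A\cap D,2D)$ has $s\int_Xh\,d\mu\le c_*C_d\mu(D)$. By \eqref{eq:sobolev}, the sum in
\eqref{eq:good} is then at most $(2C_S+C_P)c_*C_d\mu(D)\le\kappa\mu(D)$.
In view of \eqref{eq:null}, $\mathcal H$-almost every point is therefore the center of arbitrarily small good balls.

For a good ball, $\mu(A\cap D)\le\kappa\mu(D)$, and $\kappa<1$. Take a Borel set $A^*\supset A$ with
$\mu(A^*\cap D)=\mu(A\cap D)$ for all balls $D$, which exists by Borel regularity. Almost no point is a
density point of $A^*$, so $\mu(A)=0$.

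Fix $t$ where $G$ is differentiable. Let $E:=\{u>t\}$ and $v_\eps:=\min\{1,(u-t)_+/\eps\}$, so that
$v_\eps\to\chi_E$ pointwise as $\eps\to0$. Let $S_\eps$ be a Borel set that contains $\{t<u<t+\eps\}$ and
differs from it by a null set. By Lemma \ref{lem:ug}(a), $g_\eps:=(\eps^{-1}\chi_{S_\eps}+\eps)g$ is an upper
gradient of $v_\eps$ in $X\setminus A$. Moreover,
\begin{equation}\label{eq:derivative}
\limsup_{\eps\to0}\int_Ug_\eps\,d\mu\le G'(t).
\end{equation}

Let $D=B(x,s)$ be good, with $\eta$ and $h$ as in \eqref{eq:good}, and set $w:=\max\{v_\eps,\eta\}$.
Then $g_\eps+h$ is an upper gradient of $w$ in all of $D$. Indeed, the required inequality is clear on curves
that avoid $A$. If a curve $\gamma$ in $D$ meets $A$, then it contains a point where $\eta=1$, and so the
values of $w$ at both end points lie in $[1-\int_\gamma h\,ds,\,1]$.
Apply Lemma \ref{lem:ug}(b) in the ball $D':=B(x,s/(2\lambda))$. Since $|w-v_\eps|\le\eta$, we obtain from
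\eqref{eq:good} that
\[
m(E,D')\le C_Ps\int_Dg_\eps\,d\mu+\kappa\mu(D)+\int_{D'}|v_\eps-\chi_E|\,d\mu.
\]
If $x\in\Sigma_\beta E$ and $s$ is small, then $m(E,D')\ge\frac\beta2\mu(D')\ge2\kappa\mu(D)$.
Letting $\eps\to0$, we get in this case
\begin{equation}\label{eq:ball}
\frac{\mu(D)}s\le\frac{C_P}\kappa\liminf_{\eps\to0}\int_Dg_\eps\,d\mu.
\end{equation}

Fix $R>0$. We have shown that $\mathcal H$-almost every point of $\Sigma_\beta E\cap U$ is the center of a ball
$D\subset U$ of radius at most $R/5$ that satisfies \eqref{eq:ball}. Choose disjoint balls $D_j$ among these,
with radii $\rho_j$, such that the balls $5D_j$ cover all these centers. By \eqref{eq:ball}, Fatou's lemma for
series, and \eqref{eq:derivative},
\[
\mathcal H_R(\Sigma_\beta E\cap U)\le C_d^3\sum_j\frac{\mu(D_j)}{\rho_j}
\le\frac{C_d^3C_P}\kappa\liminf_{\eps\to0}\int_Ug_\eps\,d\mu\le CG'(t).
\]
Since $R$ was arbitrary, the proof is complete.
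\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:levels}, $\mu(A)=0$. Let $u\in L^1_{\loc}(X)$ have an upper gradient $g$ in
$X\setminus A$, and let $B=B(x_0,r)$ be any ball. We show that
\begin{equation}\label{eq:PIA}
\fint_B|u-u_B|\,d\mu\le Cr\fint_{3\lambda B}g\,d\mu.
\end{equation}
We can assume that $g$ is integrable in $U:=3\lambda B$. The function $G$ is nondecreasing, so it is
differentiable a.e. and $\int_\R G'\,dt\le\int_Ug\,d\mu$. If $c$ is a median of $u$ in $B$, then
Cavalieri's principle and Propositions \ref{prop:iso} and \ref{prop:levels} give
\[
\int_B|u-c|\,d\mu=\int_\R m(\{u>t\},B)\,dt\le Cr\int_\R G'(t)\,dt\le Cr\int_{3\lambda B}g\,d\mu.
\]
Since $\int_B|u-u_B|\,d\mu\le2\int_B|u-c|\,d\mu$ and $\mu$ is doubling, \eqref{eq:PIA} follows.
Thus $X\setminus A$ supports a $(1,1)$-Poincar\'e inequality.

Removability now follows from \cite[Theorem 5.4]{BBL}, but we include the standard argument by discrete
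convolution. Let $u\in N^{1,p}(X\setminus A)$, extended by zero to $A$, and let $g\in L^p(X)$ be an upper
gradient of $u$ in $X\setminus A$. For $\eps>0$, let $B_i$ be the balls of radius $\eps$ centered at a maximal
$\eps$-separated subset of $X$. Let $\{\phi_i\}$ be a partition of unity by nonnegative $C/\eps$-Lipschitz
functions with $\phi_i=0$ outside $2B_i$. For fixed $\Lambda\ge1$, define
\[
Q_\eps^\Lambda f:=\sum_if_{\Lambda B_i}\,\phi_i.
\]
By Jensen's inequality and the bounded overlap of the balls $\Lambda B_i$, these operators are bounded on
$L^p(X)$ uniformly in $\eps$. We have $Q_\eps^\Lambda f\to f$ in $L^p(X)$ as $\eps\to0$ for continuous $f$ with
compact support, and hence for all $f\in L^p(X)$.

Let $u_\eps:=Q_\eps^1u$. At most $C$ of the functions $\phi_i$ are not identically zero in a given ball $2B_j$,
and the corresponding balls $B_i$ lie in $5B_j$. So for $y,z\in2B_j$, by \eqref{eq:PIA},
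\begin{equation}\label{eq:convolution}
\begin{split}
|u_\eps(y)-u_\eps(z)|&\le\sum_i|u_{B_i}-u_{5B_j}|\,|\phi_i(y)-\phi_i(z)|\\
&\le\frac{Cd(y,z)}\eps\fint_{5B_j}|u-u_{5B_j}|\,d\mu\le Cd(y,z)\fint_{15\lambda B_j}g\,d\mu.
\end{split}
\end{equation}
Hence $u_\eps$ is locally Lipschitz, and its pointwise Lipschitz constant is at most $CQ_\eps^{15\lambda}g$,
which is therefore an upper gradient of $u_\eps$ in $X$. As $\eps\to0$, we have $u_\eps\to u$ and
$CQ_\eps^{15\lambda}g\to Cg$ in $L^p(X)$. By the closure property recalled in Section \ref{sec:notation},
$u$ has a representative in $N^{1,p}(X)$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We close by comparing the argument with earlier work.

The main difficulty of Theorem \ref{thm:main} lies in Proposition \ref{prop:iso}. With $\mathcal H$ in place of
$\mathcal H_r$, that inequality is a consequence of \cite[Theorem 1.1]{L-newFed} and the structure theory of
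sets of finite perimeter. In \cite{L-newFed}, functions of least gradient and the connected components of
sets of finite perimeter are used to build a subspace that avoids part of the strong boundary. A strong
boundary point is found in that subspace by an iteration, and the proof ends with an appeal to
\cite{L-Fedchar}. Lemma \ref{lem:Y} replaces the construction of the subspace, and Steps 2 and 3 above are a
finite version of the iteration. Since $\tau>0$, no exact minimizer has to exist, the set $Y$ need not even be
measurable, and its chain components are separated from one another. This last fact is what makes Step 4
immediate, so that \cite{L-Fedchar} is not needed.

Conversely, Proposition \ref{prop:iso} yields the global case of the theorem of \cite{L-newFed}. For
$u=\chi_E$ it gives $\int_B|u-u_B|\,d\mu\le Cr\mathcal H(\Sigma_\beta E\cap3\lambda B)$. Using this instead of
\eqref{eq:PIA} in \eqref{eq:convolution}, we obtain locally Lipschitz functions that converge to $\chi_E$ in
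$L^1_{\loc}(X)$ and have upper gradients with integral at most $C\mathcal H(\Sigma_\beta E)$. By definition,
this bounds the perimeter of $E$ by $C\mathcal H(\Sigma_\beta E)$.

The functional $\mu(\partial_\tau S)/\tau$ is a nonlocal perimeter of Minkowski type. Density estimates for
its minimizers in $\R^n$ are proved in \cite{CDNV}, and Lemma \ref{lem:Y} follows the classical De Giorgi
scheme for such estimates, with the sets $W_n(y)$ in place of balls. For the relations between Poincar\'e
inequalities and isoperimetric inequalities formulated with various notions of boundary, see \cite{KL,CC}.

Proposition \ref{prop:levels} is a counterpart of the proposition on sets of finite perimeter in
\cite[Section 4]{L}, where $A$ is closed and is hidden inside a level set of a capacitary test function.
We use that idea together with Maz'ya's truncation method. Taking the maximum with the test function itself
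produces an upper gradient across $A$ for an arbitrary set $A$, which removes the need for the fine topology.

Finally, \cite{L} contains further results besides Theorem \ref{thm:main}, namely isometric removability for
$N^{1,1}(X)$ and, for closed sets, for functions of bounded variation. We have not treated these, and we have
not tried to optimize $c_*$.

\end{document}
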